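\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\supp}{supp}
\newcommand{\zl}{\underline{z}}
\newcommand{\zu}{\overline{z}}
\newcommand{\xl}{\underline{x}}
\newcommand{\xu}{\overline{x}}
\newcommand{\tl}{\underline{t}}
\newcommand{\yo}{y^{\circ}}

\begin{document}

\title{\textbf{A Direct Proof of the Optimal Threshold Theorem for Job Matching with Signaling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Sam, and Shin reduce the choice of a wage band in a matching market with signaling to the choice of two ability thresholds. We give a direct proof of this theorem for general utility and profit functions. Each pair of thresholds determines one curve of contracts, and this curve supplies the wage band, the beliefs, and the verification of equilibrium. The proof needs neither uniqueness of equilibrium for a given band nor a bijection between bands and thresholds, and it shows that an optimal band exists. We then recover uniqueness and correct the description of equilibrium under narrow bands.
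\end{abstract}

\section{Introduction}

In the model of \citet{spence}, workers buy education in order to reveal their ability. Bounds on wages change the return to doing so. \citet{hss}, henceforth HSS, study a policymaker who sets such bounds before heterogeneous workers and firms match. Their key result (their Theorem~5) is that maximizing welfare over wage bands and monotone competitive signaling equilibria (CSEs) amounts to maximizing over two abilities, one at which workers start to enter and one at which they start to pool.

HSS begin with a band. They solve for its equilibrium separately in the separating, partially pooling, and pooling cases, argue uniqueness in each, join the cases by limits, and invert the map from bands to thresholds. This takes four preliminary theorems, ten lemmas, and two propositions.

This paper makes three contributions. First, we prove the theorem with two lemmas and two propositions by beginning with the thresholds. The lower threshold determines a separating path. We follow this path to the upper threshold and continue along that worker's indifference curve until her firm is indifferent to the pool. The wages on the resulting curve form the band. Every feasible contract can therefore be compared with a point of the curve at the same wage. A contract with more education attracts no worker, and one with less attracts no firm. This comparison verifies all three kinds of equilibrium at once. Conversely, every monotone CSE has an outcome of this form, so the two problems range over the same outcomes.

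Second, we settle three points that HSS leave implicit: the separating path is increasing, it reaches the highest ability, and the maximum is attained. Their statement also presupposes that every pair of thresholds is induced by some equilibrium. We prove the theorem whenever that is so. We prove that it is so when firms' single crossing applies to expected profit, and we show that pointwise single crossing does not guarantee it. Appendix~\ref{app:ass} states our assumptions and explains how we read those of HSS, which cannot all hold literally at the lowest types.

Third, we obtain existence and uniqueness for a given band by a short additional argument. It shows that a narrow band produces no separating region, contrary to Theorem~3 and Lemma~7 of HSS. Their map from bands to thresholds is thus not a bijection, although the theorem they derive from it survives.

\paragraph{Related Literature}
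The equilibrium concept is due to \citet{hss-jet}, and the reduction to thresholds first appears, for quasilinear payoffs, in \citet{hss-del}. Beyond that case we know of no proof other than that of HSS. We take the differential equations, the indifference conditions, and the form of off-path beliefs from these three papers, but we invoke none of their results. Separating equilibria in matching markets were studied earlier by \citet{hms} and \citet{hopkins}.

Several of our steps are classical. The deviation that confines pooling to the top follows \citet{chosobel}, in the form given by \citet{hss-jet}. Deriving differentiability from incentive constraints is the idea of \citet{mailath}; see also \citet{mvt}. The link between single crossing and marginal rates of substitution is in \citet{ms}, and \citet{qs} study the failure of single crossing under expectations.

\section{Preliminaries}

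Abilities $z\in[\zl,\zu]$ have distribution $G$, and productivities $x\in[\xl,\xu]$ have distribution $H$. Let $n(z)$ be the firm with the same rank as worker $z$. A \emph{contract} $y=(t,s)$ consists of a wage $t\ge\tl$ and an education level $s\ge0$. Contracts are ordered coordinatewise, and $\yo:=(\tl,0)$ is the lowest. A match gives the worker $u(y,z)$ and the firm $g(y,x,z)$. Staying out gives zero. The profit from hiring out of the pool $[b,\zu]$ is
\[
\bar g(y,x,b):=\mathbb{E}_G[g(y,x,z)\mid z\ge b],\qquad \bar g(y,x,\zu):=g(y,x,\zu).
\]

We maintain Assumptions A--F and L of Appendix~\ref{app:ass}. They correspond to the assumptions of HSS with the same letters and to their Lipschitz condition. Assumption~S, single crossing of expected profit, is imposed only where we say so.

\subsection{Competitive Signaling Equilibrium given $T$}

The set of wage bands is $\mathcal T:=\{[t_\ell,t_h]:\tl\le t_\ell\le t_h\le\infty\}$. In a CSE given $T\in\mathcal T$, workers and firms choose optimally against a wage schedule with values in $T$, beliefs are consistent, and markets clear. In addition, no contract with a wage in $T$ is strictly preferred by both a worker and an active firm. Appendix~\ref{app:def} defines the set $\mathcal C_T$ of monotone CSEs formally. The \emph{outcome} of a CSE records the contract of each worker and firm, up to null sets. A CSE has \emph{trade} if a positive measure of workers is active.

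\subsection{Policymaker's optimal wage band}

Fix $\omega\in[0,1]$. Welfare $W(c)$ is $\omega$ times total profit plus $1-\omega$ times total utility, so it depends only on the outcome of $c$. The optimal wage band problem is to maximize $W(c)$ over pairs $(T,c)$ with $T\in\mathcal T$ and $c\in\mathcal C_T$. We write $(a,b)$ for the thresholds that HSS call $(z_\ell,z_h)$, and set
\[
\mathcal Z^*:=\{(a,b):\zl\le a\le b\le\zu\}.
\]

\section{Optimal Wage Band Problem}

Subsection~\ref{sec:out} attaches an outcome to each pair of thresholds, and Subsection~\ref{sec:opt} proves the main theorem. Subsection~\ref{sec:uni}, which that proof does not use, treats uniqueness. Omitted proofs are in the Appendix.

\subsection{Outcome given two thresholds}\label{sec:out}

\subsubsection{Separating region}

For $a>\zl$, exactly one contract $e(a)$ satisfies $u(e(a),a)=g(e(a),n(a),a)=0$; see (P1) in Appendix~\ref{app:lem}. Set $e(\zl):=\yo$, and let $L(a)$ be the wage in $e(a)$. The first-order conditions for a wage $\tau(s)$ and a revealed ability $\mu(s)$ are
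\begin{equation}\label{ode}
\tau'=\Phi_1:=-\frac{u_s}{u_t},\qquad
\mu'=\Phi_2:=-\frac{g_s+g_t\Phi_1}{g_z},
\end{equation}
with derivatives evaluated at $y=(\tau,s)$, $z=\mu$, and $x=n(\mu)$.

\begin{lemma}\label{lem:path}
For every $a\in[\zl,\zu]$, a unique solution of \eqref{ode} starts from $(e(a),a)$, and it continues until $\mu=\zu$. Along it, $\Phi_2>0$ wherever $\mu>\zl$. Its contract $y_a(z)$ at $\mu=z$ is continuous in $(a,z)$, and for all $z,z'\in[a,\zu]$,
\begin{equation}\label{ic}
\begin{aligned}
u(y_a(z),z)&\ge\max\{0,\,u(y_a(z'),z)\},\\
g(y_a(z),n(z),z)&\ge\max\{0,\,g(y_a(z'),n(z),z')\}.
\end{aligned}
\end{equation}
\end{lemma}

When $a=\zl$, the initial condition is understood as a limit.

\subsubsection{Pooling region}

A pool that starts at $b$ must leave worker $b$ and firm $n(b)$ indifferent to separating:
\begin{equation}\label{pool}
u(p,b)=u(y_a(b),b),\qquad \bar g(p,n(b),b)=g(y_a(b),n(b),b).
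\end{equation}

\begin{lemma}\label{lem:pool}
For $(a,b)\in\mathcal Z^*$ with $b>\zl$, exactly one contract $p=p(a,b)\ge y_a(b)$ solves \eqref{pool}. It equals $y_a(b)$ if and only if $b=\zu$. With $p(\zl,\zl):=\yo$, the map $p$ is continuous on $\mathcal Z^*$.
\end{lemma}

Let $P(a,b)$ be the wage in $p(a,b)$. For $Z=(a,b)$, define the outcome $\hat c_Z$ as follows. Worker $z$ and firm $n(z)$ stay out if $z<a$, take $y_a(z)$ if $a\le z<b$, and take $p=p(a,b)$ if $z\ge b$. Its welfare is
\begin{equation}\label{welfare}
\begin{aligned}
W(\hat c_Z)={}&\int_a^b\big[\omega g(y_a(z),n(z),z)+(1-\omega)u(y_a(z),z)\big]\,dG(z)\\
&+\int_b^{\zu}\big[\omega\bar g(p,n(z),b)+(1-\omega)u(p,z)\big]\,dG(z),
\end{aligned}
\end{equation}
which is the objective of HSS. The outcome is separating if $b=\zu$ and pooling if $a=b$.

\subsection{Policymaker's optimization strategy}\label{sec:opt}

The next two propositions give the two inclusions between equilibrium outcomes and threshold outcomes.

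\begin{proposition}\label{prop:nec}
Every monotone CSE, given any wage band, has outcome $\hat c_Z$ for some $Z\in\mathcal Z^*$.
\end{proposition}

\begin{proposition}\label{prop:suf}
Under Assumption S, every $\hat c_{(a,b)}$ is the outcome of a monotone CSE given the band $[L(a),P(a,b)]$. If $b=\zu$, the same holds with any higher maximum wage.
\end{proposition}

We can now prove Theorem~5 of HSS.

\begin{theorem}[Optimal Threshold Problem]\label{thm:main}
Under Assumption S,
\begin{equation}\label{main}
\max_{T\in\mathcal T}\Big[\max_{c\in\mathcal C_T}W(c)\Big]=\max_{Z\in\mathcal Z^*}W(\hat c_Z),
\end{equation}
and both sides are attained. If $(a,b)$ is optimal, then so is the band $[L(a),P(a,b)]$.

Without Assumption S, \eqref{main} holds and both sides are attained whenever each $Z\in\mathcal Z^*$ is induced by some monotone CSE, that is, whenever the right-hand side is defined in the sense of HSS.
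\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nec}, every outcome available on the left is some $\hat c_Z$. Every $\hat c_Z$ is available on the left, by Proposition~\ref{prop:suf} in the first case, and by the hypothesis and Proposition~\ref{prop:nec} in the second. The two problems therefore have the same feasible outcomes. The integrands in \eqref{welfare} are nonnegative and uniformly bounded. By Lemmas~\ref{lem:path} and~\ref{lem:pool} and dominated convergence, $W(\hat c_Z)$ is continuous on the compact set $\mathcal Z^*$, so it has a maximum.
\end{proof}

\subsection{Unique monotone CSE given $T$}\label{sec:uni}

Write $a\wedge b:=\min\{a,b\}$ and $\hat t:=L(\zu)$.

\begin{theorem}\label{thm:uni}
Let Assumption S hold. The function $L$ is continuous and strictly increasing, and so is $Q_a(b):=P(a\wedge b,b)$ for each $a$. Fix $T=[t_\ell,t_h]$. If $t_\ell\ge\hat t$, no monotone CSE has trade. If $t_\ell<\hat t$, there is exactly one monotone CSE outcome with trade. It is $\hat c_{(a\wedge b,\,b)}$, where
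\[
L(a)=t_\ell,\qquad Q_a(b)=\min\{t_h,Q_a(\zu)\}.
\]
\end{theorem}

Hence $(a,b)\mapsto[L(a),P(a,b)]$ is a bijection from $\mathcal Z^*$ onto a family of bands that generates every equilibrium outcome. This family omits the narrow bands. For $\zl<a<\zu$, Lemma~\ref{lem:pool} gives $P(a,a)>L(a)$, so the band does not shrink to a point as $b\downarrow a$. Every band $[L(a),t_h]$ with $t_h\le P(a,a)$ produces pooling.

\subsubsection{An example}

Let $u=t-s^2/z$, $g=xz-t$, and $\tl=0$, with both types uniform on $[0,1]$. Then $L(a)=a^2$, the wage in $y_a(z)$ is $(a^2+z^2)/2$, and $P(a,b)=(a^2+b)/2$.

Take $t_\ell=1/4$, so that $a=1/2$. The equilibrium with trade is separating if $t_h\ge5/8$, has both regions if $3/8<t_h<5/8$, and is pooling if $t_h\le3/8$. For instance, the bands $[0.25,0.28]$ and $\{0.28\}$ both lead all workers above $2/5$ to pool at wage $0.28$.

\section{Concluding remarks}

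The reduction to thresholds follows from a description of all the outcomes that some band can produce. It does not require solving the market band by band. For computation, one can maximize \eqref{welfare} over the closed triangle $\mathcal Z^*$ and read off the band $[L(a),P(a,b)]$. On the diagonal, the wage actually paid is $P(a,a)$.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

Appendices~\ref{app:lem}--\ref{app:suf} complete the proof of Theorem~\ref{thm:main}. Beyond elementary analysis they use two textbook results. The first is the Picard--Lindel\"of theorem: solutions of a locally Lipschitz system exist, are unique, depend continuously on initial data, and continue while they stay in a compact subset of the domain. The second is Helly's theorem: a uniformly bounded sequence of nondecreasing functions on an interval has a pointwise convergent subsequence.

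\subsection{Definition of CSE}\label{app:def}

As in \citet{hss-jet}, staying out is an action $\varnothing$ below every education level; it may be identified with $-1$. This distinguishes it from entry with zero education, which occurs in Theorem~4 of HSS. Let $\sigma(z)$ be the action of worker $z$, let $S^*$ be the set of education levels chosen, and let $\xi(x)\in S^*\cup\{\varnothing\}$ be the choice of firm $x$. The matching function of HSS is $m(s)=\xi^{-1}(s)$. Let $\tau:S^*\to T$ be the wage schedule and $\mu(s)$ the belief after action $s$. We identify a point mass with its location. A contract $(t,s)$ \emph{attracts} an agent if it pays strictly more than that agent's own choice, where firms evaluate it under $\mu(s)$.

\begin{definition}
The tuple $(\sigma,\xi,\tau,\mu)$ is a monotone CSE given $T$ if:
\begin{enumerate}
\item Each agent's choice is optimal among staying out and the contracts $(\tau(s),s)$, $s\in S^*$.
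\item If $\sigma^{-1}(s)$ has positive measure, $\mu(s)$ is $G$ conditioned on it. If it is null and nonempty, $\supp\mu(s)$ is its closure.
\item The distribution of $\sigma$ under $G$ equals that of $\xi$ under $H$.
\item No contract with a wage in $T$ attracts both a worker and an active firm.
\item The functions $\sigma,\xi,\tau$ are nondecreasing, and $\max\supp\mu(s)\le\min\supp\mu(s')$ whenever $s<s'$.
\end{enumerate}
\end{definition}

Condition 4 merges the stability and off-path conditions of HSS. For $s\in S^*$ it follows from condition 1, because a worker is attracted only if $t>\tau(s)$ and a firm only if $t<\tau(s)$. Since only active firms can block, no trade is a CSE for every band. Its outcome is $\hat c_{(\zu,\zu)}$.

\subsection{Assumptions}\label{app:ass}

A function of a type is \emph{single crossing} if, once nonnegative (positive), it is nonnegative (positive) at all higher types. A point is \emph{interior} if $t>\tl$, $s>0$, $z>\zl$, and $x>\xl$.

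\begin{description}
\item[Assumption A] For $z>\zl$, $u$ is continuous, strictly increasing in $t$, strictly decreasing in $s$, and nondecreasing in $z$. For $y\le y'$, $u(y',z)-u(y,z)$ is single crossing in $z$.

\item[Assumption B] $g$ is continuous, strictly decreasing in $t$, and nondecreasing in $s$. It is strictly increasing in $x$ and $z$ where $x>\xl$ and $z>\zl$. For $(y,z)\le(y',z')$, $g(y',x,z')-g(y,x,z)$ is single crossing in $x$.

\item[Assumption C] $u$ and $g$ are concave in $y$. For $z>\zl$, $g(\cdot,n(z),z)$ is not constant on any arc of an indifference curve of worker $z$.

\item[Assumption D] $G$ and $H$ are atomless and have full support.

\item[Assumption E] $u(\yo,z)\ge0$ and $g(\yo,\xl,z)=0$ for all $z$. If $s>0$, then $u(y,\zl)=\lim_{z\downarrow\zl}u(y,z)=-\infty$.

\item[Assumption F] For $z>\zl$, let $\kappa(t,z)$ solve $u((t,\kappa),z)=0$. Then $f(t,z):=g((t,\kappa(t,z)),n(z),z)$ is positive at $t=\tl$ and negative for large $t$.

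\item[Assumption L] At interior points, $u$ and $g$ are continuously differentiable, $g_z>0$, and $\Phi=(\Phi_1,\Phi_2)$ is locally Lipschitz. Two solutions of \eqref{ode} that tend to $(\yo,\zl)$ as $s\downarrow0$ agree where both are defined.
\end{description}

Concavity and strict monotonicity give $u_t>0$, $u_s<0$, and $g_t<0$ at interior points. Together with $u(\yo,z)\ge0$, they also make $\kappa$ well defined.

These assumptions follow from those of HSS, read as follows.
\begin{enumerate}
\item HSS require both that $g$ be strictly increasing in $z$ and that $g(\yo,\xl,\cdot)\equiv0$, and their $u$ is infinite at $\zl$. We therefore impose strict monotonicity in types, and smoothness, only away from the boundary.
\item Single crossing of $u$ is joint in $(t,s)$, as in \citet{hss-jet}. Taken one coordinate at a time, it would already follow from monotonicity.
\item Concavity of $g$ includes concavity in $s$, which the proof of their Lemma~9 needs. Their Assumption~B gives $g_{ts}=0$, so $g$ is concave in $y$. Their strict concavity gives the second sentence of Assumption~C.
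\end{enumerate}
Assumption~L weakens the uniform Lipschitz hypothesis of their Theorem~1, on which their Theorem~5 rests. We make no other use of supermodularity, and none of their limit conditions on $u_s$ and $g_s$.

A firm that hires from a pool faces a lottery over abilities. The last assumption extends single crossing to that choice.

\begin{description}
\item[Assumption S] For $(y,z)\le(y',b)$, $\bar g(y',x,b)-g(y,x,z)$ is single crossing in $x$.
\end{description}

It holds whenever $g$ has increasing differences in $((y,z);x)$. Appendix~\ref{app:scope} verifies all our assumptions for the parametric model of HSS with heterogeneous firms, and shows that Assumption~S cannot be dropped from Proposition~\ref{prop:suf}.

\subsection{Proofs of Lemmas \ref{lem:path} and \ref{lem:pool}}\label{app:lem}

We first record three properties.

\medskip\noindent\textbf{(P1) Concavity.} An indifference curve of a worker $z>\zl$ gives $s$ as an increasing concave function of $t$, and it extends to all higher wages. Profit under a fixed belief is therefore concave in $t$ along it. By Assumption~F, $f(\cdot,z)$ has a unique zero $L(z)>\tl$, where its slope is negative. By \eqref{ode}, the slope of $g(\cdot,n(z),z)$ along an indifference curve of $z$ has the sign of $-\Phi_2$. In particular, $\Phi_2>0$ at the interior point $(e(z),z)$.

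\medskip\noindent\textbf{(P2) Compactness.} Suppose that $(t,s)$ gives nonnegative payoffs to some worker and, under some belief, to some firm. Then $s\le\kappa(t,\zu)$ and $f(t,\zu)\ge0$, so $t\le L(\zu)$. All such contracts thus lie in one compact set $K$. If the worker tends to $\zl$ and the firm to $\xl$, the contracts tend to $\yo$. Indeed, by Assumption~E any limit point has $s=0$, and then $g((t,0),\xl,\zu)\ge0$ forces $t=\tl$.

\medskip\noindent\textbf{(P3) Sorting.} Along a curve $s\mapsto(\tau,\mu)$ with $\tau'=\Phi_1$, the utility of worker $z>\zl$ weakly rises where $\mu\le z$ and weakly falls where $\mu\ge z$. If also $\mu'=\Phi_2\ge0$, the same holds for the profit of firm $x=n(z)$ from hiring ability $\mu$. To see this, write the two derivatives as
\[
u_t\,[\Phi_1(s,\tau,\mu)-\Phi_1(s,\tau,z)]\quad\text{and}\quad
|g_t|\,[r(x)-r(n(\mu))],\qquad r(x):=\frac{g_s+g_z\mu'}{|g_t|}.
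\]
Single crossing, applied to small increases in $y$ and in $(y,z)$, makes $\Phi_1$ nonincreasing in ability and $r$ nondecreasing in $x$. The claim extends by continuity to firm $\xl$ and to the endpoints of the curve.

\begin{proof}[Proof of Lemma~\ref{lem:path}]
\emph{Once $\Phi_2$ is positive on a solution, it stays positive.} Otherwise, let $s_1$ be its first subsequent zero, let $z_1=\mu(s_1)$, and let $t=I(s)$ be the indifference curve of $z_1$ through that point. By (P1), $\Phi_2(s,I(s),z_1)\le0$ just to the left of $s_1$. There, both $(\tau,\mu)$ and $(I,z_1)$ solve the locally Lipschitz system with right-hand side $(\Phi_1,\max\{\Phi_2,0\})$. They agree at $s_1$, so they coincide. This contradicts $\mu'>0$.

\emph{The case $a>\zl$.} The solution starts with $\Phi_2>0$ by (P1), so it is increasing. Its starting point gives nonnegative payoffs to worker $z$ and firm $n(z)$ for all $z\ge a$. Hence (P3) gives \eqref{ic} as far as the solution is defined. By (P2), the solution stays in the compact interior set $\{y\in K:y\ge e(a)\}\times[a,\zu]$, so it continues until $\mu=\zu$.

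\emph{The case $a=\zl$.} Let $a_k\downarrow\zl$, and set $y_{a_k}(z):=e(a_k)$ for $z<a_k$. By Helly's theorem, a subsequence converges pointwise to a nondecreasing $y$, which satisfies \eqref{ic} on $(\zl,\zu]$. If $y(z)$ and $y(z')$ shared a coordinate for some $\zl<z<z'$, the workers' inequalities would force $y(z)=y(z')$, and firm $n(z)$ would prefer worker $z'$. So both coordinates of $y$ are strictly increasing.

For each $z>\zl$, the parts of the paths above ability $z$ therefore eventually lie in one compact interior set. They converge to a solution joining $(y(z),z)$ to $(y(\zu),\zu)$. These pieces form a single nondecreasing solution, which tends to $(\yo,\zl)$ by (P2). On it $\mu>\zl$, so $\Phi_2>0$ at points arbitrarily near the start, and hence everywhere. Then (P3) gives \eqref{ic} at $\zl$ as well, and Assumption~L gives uniqueness.

\emph{Continuity.} The map $e$ is continuous by (P2) and the uniqueness of the zero in (P1). At $a>\zl$, continuity of $y_a(z)$ follows from continuous dependence and $\mu'>0$. At $a=\zl$, every subsequential limit above equals $y_{\zl}$, and pointwise convergence of monotone functions to a continuous function on $[\zl,\zu]$ is uniform.
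\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
Move $p$ upward from $y_a(b)$ along the indifference curve of worker $b$, and consider the gain
\begin{equation}\label{gain}
\bar g(p,n(b),b)-g(y_a(b),n(b),b).
\end{equation}
It is concave in the wage by (P1). It is negative once $p$ leaves $K$, by (P2) and \eqref{ic}. If $b<\zu$, it starts positive. If $b=\zu$, it starts at zero with negative slope, since $\Phi_2>0$. In both cases it has exactly one zero and is negative afterwards.

For continuity, let $(a_k,b_k)\to(a,b)$. The contracts $p(a_k,b_k)$ lie in $K$. If $b>\zl$, each limit point solves \eqref{pool} and is at least $y_a(b)$, so it is $p(a,b)$. If $b=\zl$, apply (P2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:nec}}\label{app:nec}

Without trade the outcome is $\hat c_{(\zu,\zu)}$. Otherwise, let $a<\zu$ be the infimum of the active workers, and let $y(z)$ be the contract of worker $z>a$. The functions $\sigma$ and $\xi\circ n$ are nondecreasing and have the same distribution under $G$. They therefore agree at every continuity point of $\sigma$ in $(\zl,\zu)$. Let $U(z)$ and $V(z)$ be the equilibrium payoffs of worker $z$ and firm $n(z)$. All contracts lie between $\yo$ and $y(\zu)$, so $U$ and $V$ are maxima of locally equicontinuous families and are continuous on $(\zl,\zu]$.

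\medskip\noindent\emph{Step 1: a pool is paid $t_h$ and extends to $\zu$.} Suppose that a nondegenerate interval of workers, with supremum $z_1$, chooses $s$, and that $\tau(s)<t_h$. Take a worker $z>\zl$ and a firm $x>\xl$ in this pool. The firm strictly prefers ability $z_1$ to the pool, and still does so at a slightly higher wage $t\in T$. Beliefs at every $s'>s$ are supported on $[z_1,\zu]$, so $(t,s')$ attracts the firm. For $s'$ near $s$ it also attracts the worker, a contradiction. Thus $\tau(s)=t_h$, and no worker chooses more education than $s$.

Consequently, for some $b\in[a,\zu]$, $\sigma$ is strictly increasing on $(a,b)$ and constant on $(b,\zu]$. On $(a,b)$ the wage is strictly increasing too, by the workers' optimality, so $y(z)$ is interior.

\medskip\noindent\emph{Step 2: \eqref{ode} holds for abilities in $(a,b)$.} Taking one-sided limits from within $(a,b)$ gives, for $z>\zl$,
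\begin{equation}\label{lim}
u(y(z\pm),z)=U(z),\qquad g(y(z\pm),n(z),z)=V(z).
\end{equation}
Suppose that $y(z-)\ne y(z+)$ for some $z\in(a,b)$. These contracts are the ends of an arc of an indifference curve of worker $z$. Along it, $g(\cdot,n(z),z)$ is concave, nonconstant, and equal to $V(z)$ at both ends, so it exceeds $V(z)$ somewhere inside. The belief there is supported on $[z,\zu]$. A slightly higher wage then attracts both worker $z$ and firm $n(z)$, a contradiction. Hence $y$ is continuous and $\xi\circ n=\sigma$ on $(a,b)$.

For nearby $z$ and $z'$, optimality gives
\[
u(y(z'),z)-u(y(z),z)\le0\le u(y(z'),z')-u(y(z),z').
\]
Write $\Delta$ for increments from $z$ to $z'$. Both outer expressions equal $u_t\Delta\tau+u_s\Delta s+o(|\Delta\tau|+|\Delta s|)$. Since $u_t>0$, it follows that $\tau'=\Phi_1$. The corresponding inequalities for firms $n(z)$ and $n(z')$ give
\[
g_t\Delta\tau+g_s\Delta s+g_z\Delta\mu=o(|\Delta s|+|\Delta\mu|).
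\]
Since $g_z>0$, it follows that $\mu'=\Phi_2$.

\medskip\noindent\emph{Step 3: the endpoints.} If $a>\zl$, continuity gives $U(a)=V(a)=0$. If $a=\zl$, (P2) gives $y(a+)=\yo$.

Suppose that $a<b$. By these facts and \eqref{lim}, $y(a+)=e(a)$, so $y=y_a$ on $(a,b)$ by Lemma~\ref{lem:path}. If $b<\zu$, the pooled contract is at least $y_a(b)$, and continuity of $U$ and $V$ at $b$ gives \eqref{pool}. It is therefore $p(a,b)$.

Suppose that $a=b$. If $a=\zl$, the pooled contract is $\yo$. Otherwise, it gives zero to worker $a$ and zero expected profit to firm $n(a)$, which is \eqref{pool}. Then $f(\cdot,a)\le0$ at its wage, so it is at least $e(a)$ and equals $p(a,a)$. \qed

\subsection{Proof of Proposition \ref{prop:suf}}\label{app:suf}

If $b=\zl$, the band is $\{\tl\}$ and everyone accepts $\yo$ by Assumptions B and E. More education attracts no worker. Setting $\mu(\varnothing)=\zl$, $\mu(0)=G$, and $\mu(s)=\zu$ for $s>0$ gives a monotone CSE.

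Let $b>\zl$, and let $T$ be the band in the statement. Let $\Gamma$ be the curve that follows $y_a$ from $a$ to $b$ and then follows the indifference curve of worker $b$ through the remaining wages in $T$. Label $y_a(z)$ with ability $z$, and label the second part with $b$. The curve has exactly one point at each wage in $T$.

At education levels on $\Gamma$, let the belief be the label, except that a pool with $b<\zu$ receives its Bayesian belief. Let the belief be $a$ at lower levels and $\zu$ at higher ones. Let $\mu(\varnothing)$ be $G$ conditioned on $[\zl,a]$, or $\zl$ if $a=\zl$. With the choices in $\hat c_{(a,b)}$, conditions 2, 3, and 5 hold.

We claim that no agent gains by taking a labeled point of $\Gamma$, joining the pool, or staying out. The start $(e(a),a)$ gives worker $z$ and firm $n(z)$ at most zero if $z<a$ and at least zero if $z\ge a$. It thus suffices to show that, among $\Gamma$ and the pool, the start is best for inactive agents and the assigned contract is best for active ones.
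\begin{itemize}
\item For workers $z>\zl$ this is (P3), because $\tau'=\Phi_1$ on all of $\Gamma$ and $p(a,b)$ is a point labeled $b$, the last one if $b<\zu$. Worker $\zl$ gets $-\infty$ whenever $s>0$.
\item For firms $x\le n(b)$, (P3) covers the first part of $\Gamma$. On the second part the profit of $n(b)$ falls, by (P1) and $\Phi_2>0$ at $y_a(b)$. So $n(b)$ weakly prefers $(y_a(b),b)$ to the second part and, by \eqref{pool}, to the pool. Lower firms agree, by Assumptions B and S.
\item Firm $n(b)$ thus weakly prefers the pool to every point of $\Gamma$. Higher firms agree, by Assumption~S.
\end{itemize}
This proves the claim and condition 1.

Finally, take any $(t,s)$ with $t\in T$, and let $(t,s')$ be the point of $\Gamma$ with the same wage. If $s\ge s'$, the contract is no better for any worker than that point. If $s<s'$, the belief at $s$ is an ability no higher than the label of that point, so the contract is no better for any firm. By the claim, condition 4 holds. \qed

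\subsection{Proof of Theorem \ref{thm:uni}}

Continuity of $L$ and $Q_a$ follows from the two lemmas, and $L(\zl)=Q_a(\zl)=\tl$. Since $f$ is strictly increasing in $z$, so is $L$.

\medskip\noindent\emph{Monotonicity of $Q_a$.} We have $Q_a>\tl$ above $\zl$, so let $\zl<b<b'$. Put $p=(t,s):=p(a\wedge b,b)$ and $q:=y_{a\wedge b'}(b')$. Then
\[
u(q,b)\le u(p,b),\qquad g(q,n(b),b')\le\bar g(p,n(b),b).
\]
For $b\ge a$ this follows from \eqref{ic} and \eqref{pool}. For $b<a$ the right-hand sides are zero, and (P3) bounds the left-hand sides by the nonpositive payoffs at the start of the path.

If $t$ is below the wage in $q$, then $t<Q_a(b')$. Otherwise, let $p'=(t,s')\ge q$ lie on the indifference curve of $b'$ through $q$. Single crossing gives $u(p',b)\le u(q,b)\le u(p,b)$, so $s'\ge s$ and
\[
\bar g(p',n(b),b')>\bar g(p,n(b),b)\ge g(q,n(b),b').
\]
By Assumption~S, the gain \eqref{gain} for the thresholds $(a\wedge b',b')$ is positive at wage $t$. Hence $Q_a(b)=t<Q_a(b')$.

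\medskip\noindent\emph{Uniqueness.} Take a monotone CSE with trade. Its outcome is some $\hat c_{(a',b)}$ with $a'<\zu$. If $a'<b$, its wages approach $L(a')<\hat t$. If $a'=b$, its wage is $Q_{\zu}(b)<Q_{\zu}(\zu)=\hat t$. So $t_\ell<\hat t$, and $t_\ell=L(a)$ for a unique $a$.

Suppose that $a'>a$, and take $t\in(t_\ell,L(a'))$. This interval lies in $T$, because the wages paid are at least $L(a')$. Beliefs at all education levels are supported on $[a',\zu]$, since $\supp\mu(\varnothing)=[\zl,a']$. Also $f(t,a')>0=U(a')=V(a')$. Education $\kappa(t,a')$ at a wage slightly above $t$ therefore attracts worker $a'$ and the active firms near $n(a')$, a contradiction.

Thus $a'\le a$. If $a'<b$, then $L(a')\ge t_\ell$, so $a'=a$. In all cases $a'=a\wedge b$. Step~1 of Appendix~\ref{app:nec} gives $Q_a(b)=t_h$ if $b<\zu$, and feasibility gives $Q_a(\zu)\le t_h$ if $b=\zu$. This determines $b$ as stated.

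\medskip\noindent\emph{Existence.} The stated $b$ exists by continuity. If $b\ge a$, apply Proposition~\ref{prop:suf}. If $b<a$, that proposition gives an equilibrium for the larger band $[L(b),t_h]$ whose only wage is $t_h$. Raising the minimum wage to $t_\ell$ only removes deviations. \qed

\subsection{On Assumptions L and S}\label{app:scope}

Nothing above depends on this appendix.

\begin{lemma}\label{lem:sep}
Let $u=h(t)-c(s,z)$ and $g=v(x,s,z)-t$, with $h(\tl)=0$, $c\ge0$, and $n$ continuously differentiable above $\zl$. Then Assumption~S and the second sentence of Assumption~L follow from the other assumptions.
\end{lemma}

\begin{proof}
Apply Assumption~B with a wage difference that makes a given firm indifferent. This shows that $v$ has increasing differences in $((s,z);x)$, which gives Assumption~S.

Take two solutions that tend to $(\yo,\zl)$. By the first step in the proof of Lemma~\ref{lem:path}, both have $\Phi_2>0$, so we can write them as $(t_i(z),s_i(z))$, $i=1,2$. The payoffs along them satisfy $U_i'=-c_z(s_i,z)$ and $V_i'=v_x(n(z),s_i,z)n'(z)$. Both expressions are nondecreasing in $s_i$, by single crossing. Let $\Delta$ denote the value on the first solution minus that on the second. Both $\Delta U$ and $\Delta V$ vanish as $z\downarrow\zl$, since $v$ is continuous and $0\le U_i\le h(t_i)$ by (P3).

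Suppose that $\Delta s(z)>0$. Let $z_0$ be the left end of the maximal interval around $z$ on which this holds, and put $d:=\max\{\Delta t(z_0),0\}$. On $[z_0,z]$, $\Delta U$ and $\Delta V$ are nondecreasing. The latter gives $t_1\le t_2+d+\Delta v$ at $z$. Concavity and $\Phi_2>0$ give $0\le h'(t_2)\Delta v<\Delta c$. Since $h$ is concave and $t_2$ is increasing,
\[
\Delta U(z)<h(t_2(z)+d)-h(t_2(z))\le\max\{\Delta U(z_0),0\}\le\max\{\Delta U(z),0\}.
\]
Thus $\Delta s>0$ implies $\Delta U<0$, and symmetrically $\Delta s<0$ implies $\Delta U>0$. Hence $(\Delta U)^2$ is nonincreasing and must vanish. It follows that $\Delta s=\Delta t=0$.
\end{proof}

The parametric model of HSS has $\tl=1$, $\zl=\xl=0$, isoelastic $h$, $c=\beta s^\gamma/z$, $v=A(s^\alpha+1)xz+1$, and $n(z)=kz^q$, with $0\le\alpha<1\le\gamma$. For $q>0$, Assumptions A--E and the first sentence of Assumption~L hold by inspection. Assumption~F holds because $f(1,z)>0$ and $\kappa$ grows at most linearly in $t$. Lemma~\ref{lem:sep} supplies the rest. Both theorems therefore cover this model, although its $\Phi$ is not uniformly Lipschitz.

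\paragraph{Pointwise single crossing does not imply Proposition~\ref{prop:suf}.}
Let both types be uniform on $[0,1]$, with $\tl=0$, $u=t-s^2/z$, and, for $0<\varepsilon\le1$,
\[
g=x+\varepsilon xz(1+\sqrt s)+x\mathrm e^{-3x}\psi(z)-t\,\mathrm e^{-3x\lambda(z)}.
\]
Here $\lambda$ and $\psi$ are smooth and nondecreasing, with $\lambda=0$ on $[0,\frac34]$, $\lambda=1$ on $[\frac78,1]$, $\psi=0$ on $[0,\frac78]$, and $\psi(1)=1$. Then $g_x\ge1-\mathrm e^{-2}$, and $g$ is supermodular in $(t,s,z)$. The ratios $g_s/|g_t|$ and $g_z/|g_t|$ increase in $x$, so moving along an iso-profit curve gives the single crossing in Assumption~B. The argument of Lemma~\ref{lem:sep} applies for $z\le\frac34$ and gives Assumption~L. The other maintained assumptions are immediate.

Take $Z=(0,\frac12)$. By (P2), contracts are bounded uniformly in $\varepsilon$. By \eqref{ic}, firm $\frac12$ weakly prefers its separating match to $(\yo,0)$, so the wage in $y_0(\frac12)$ is $O(\varepsilon)$. The gain of firm $x$ from the pool over that match is
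\[
D(x)=\bar\psi\,x\mathrm e^{-3x}-P(0,\tfrac12)\,k(x)+O(\varepsilon),
\]
where $\bar\psi>0$ and $k(x)$ are the means of $\psi$ and $\mathrm e^{-3x\lambda}$ on $[\frac12,1]$. The derivative of the error is also $O(\varepsilon)$. Since $\lambda=0$ on half of the pool, $k(\frac12)\ge\frac12$ and $0\le-k'(\frac12)\le1/\mathrm e$. Put $C:=\bar\psi\,\mathrm e^{-3/2}/2$. From $D(\frac12)=0$ we get $P(0,\frac12)\le2C+O(\varepsilon)$, and so
\[
D'(\tfrac12)\le-C+2C/\mathrm e+O(\varepsilon)<0
\]
for small $\varepsilon$. Firms just above $\frac12$ then strictly prefer workers just below $\frac12$ to the pool. By Proposition~\ref{prop:nec}, no monotone CSE induces the thresholds $(0,\frac12)$.

\end{document}
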